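# Discrete Hair Loss and the Weak Gravity Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a $U(1)$ gauge symmetry with coupling $g$ is Higgsed to $\mathbb Z_N$ at a scale $v$, a black hole of size $1/v$ has enough energy to radiate its discrete charge into particles of mass $m$ only if $m\cdot v\lesssim M_{Pl}^2/N$. We show that having enough energy is far from sufficient. Gauss's law implies a convexity property of the black hole free energy, valid for any horizon size and matter content. As a result, a Hawking quantum removes at most $\sim g^2$ of entropy from the distribution of discrete charge. Losing a finite fraction of the hair during semiclassical evaporation therefore takes $\gtrsim 1/g^2$ quanta, which at perturbative coupling means at least $N^2$ rather than $N$. This requires $m,v\lesssim M_{Pl}/N$ separately, and hence $m\cdot v\lesssim M_{Pl}^2/N^2$, with the optimal power of $N$. The condition on the mass is the Weak Gravity bound $m\lesssim gM_{Pl}$, here obtained in the Higgs phase without being assumed. We also show that evaporation never confines the charge to fewer than $\sim\min(N,1/g)$ values, extend the rate bound to arbitrary finite Abelian groups, and revisit the application to the weak scale.

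## 1 Introduction

According to the Weak Gravity Conjecture (WGC) [1,2], a $U(1)$ gauge field with coupling $g$ can be coupled to quantum gravity only if some charged particle has mass

$$m\lesssim gM_{Pl}\,,\tag{1.1}$$

where $M_{Pl}^2=1/G$. Such a particle allows a black hole (BH) to get rid of its charge. Arguments for the electric and magnetic forms of the conjecture have recently been obtained from positivity of the gravitational path integral [3,4]. They are formulated for an unbroken gauge symmetry.

Less is known once the photon is massive. Suppose that a Higgs field of charge $gN$ acquires a vacuum expectation value $v$. A $\mathbb Z_N$ subgroup survives, and a BH can carry the corresponding charge as quantum hair, detectable through its Aharonov-Bohm interaction with cosmic strings [5]. Dvali and collaborators [6–8] showed that if there are no remnants, the mass $m$ of the unit-charge particle $\psi$ and the scale $\Lambda$ at which the hair starts to be lost must satisfy

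$$m\cdot\Lambda\lesssim \frac{M_{Pl}^2}{N}\,.\tag{1.2}$$

They took $\Lambda$ to be a gravitational cutoff. With a further assumption about the spectrum of very small BHs, they obtained $m,\Lambda\lesssim M_{Pl}/\sqrt N$.

Craig, Garcia Garcia and Koren [9] proposed instead that the hair is lost without new gravitational physics, through the electric field induced by virtual strings [10]. This identifies $\Lambda$ with $v$, and gives

$$m\cdot v\lesssim \frac{M_{Pl}^2}{N}\,.\tag{1.3}$$

They found that imposing the WGC on a dual description of the theory yields $m\lesssim M_{Pl}/N$ and $v\lesssim M_{Pl}$, which can saturate Eq.(1.3). They also suggested that Eq.(1.3) might be the correct form of the conjecture for a discrete symmetry.

These BH bounds all rest on counting the $\sim N$ quanta needed to carry the charge away. The same counting underlies the $\mathbb Z_k$ weak coupling conjecture [11], and remains in use [12]. (Bounds of a different kind, on discrete symmetries of supergravity, are given in [13].) It takes no account of how strongly a BH prefers to emit $\psi$ over $\bar\psi$. In this work we bound that preference, with the following results.

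- The number of BH states $\Phi(Q)$ with discrete charge $Q$ obeys $(\log\Phi)''\ge -g^2$. No expansion in the matter couplings, or around a vortex, is involved.

- If BHs shed a finite fraction of their hair while semiclassical, then $m\lesssim gM_{Pl}$ and, up to a logarithm, $v\lesssim gM_{Pl}$. In the perturbative range $gN\lesssim1$ considered in [9], this gives

$$m,\;v\lesssim\frac{M_{Pl}}{N}\,,\qquad\text{and therefore}\qquad m\cdot v\lesssim\frac{M_{Pl}^2}{N^2}\,.\tag{1.4}$$

- Even then, the charge remains spread over $\gtrsim\min(N,1/g)$ values. If semiclassical gravity fails at a scale $\Lambda_G$, the absence of remnants requires, for any $v$,

$$m\lesssim\Big(g+\frac1N\Big)\frac{M_{Pl}^2}{\Lambda_G}\,.\tag{1.5}$$

Eq.(1.3) can be read in two ways, and both readings are strengthened. As a condition for virtual strings to discharge a BH, it is replaced by Eq.(1.4), which is stronger by a factor of $N$. As a condition for the absence of remnants, it is replaced by Eq.(1.5), which for $gN\lesssim1$ is stronger by a factor of $\Lambda_G/v$. For $gN\ll1$, this second conclusion was anticipated in [8].

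We use three physical inputs. The first is that the hair does not back-react on the geometry. The second is that emission rates respond to a chemical potential in the usual way, as specified in Eq.(3.1). The third, needed only for the bound on $v$, is that a string configuration is weighted by its classical action. The rest consists of inequalities and standard estimates of the Hawking flux.

Section 2 reviews the kinematic argument and derives the constraints on $\Phi$. Section 3 follows the charge through the evaporation and obtains Eqs.(1.4) and (1.5). Section 4 concerns the weak scale, and section 5 contains our conclusions.

## 2 Black holes carrying discrete charge

### 2.1 Kinematic black hole arguments

We first recall the origin of Eqs.(1.2) and (1.3). A BH much larger than $1/m$ emits almost no $\psi$ particles, so it can be given a charge of order $N$ and will keep it. If it starts to return this charge at radius $1/\Lambda$, its mass $\sim M_{Pl}^2/\Lambda$ must cover the rest mass of $\sim N$ quanta. This is Eq.(1.2).

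The mechanism proposed in [9] relies on virtual strings that sweep across the horizon. In Euclidean signature these are vortices at the tip of the $r$–$\tau$ plane [10,14,15]. They multiply the partition function by

$$\Phi(Q)=\sum_{k\in\mathbb Z}z_k\,e^{2\pi ikQ/N}\,,\qquad z_k=\frac{Z_k}{Z_0}\,,\tag{2.1}$$

where $Z_k$ is the path integral with holonomy $2\pi k/(gN)$ around the thermal circle. They also induce an electric field proportional to $z_1\sin(2\pi Q/N)$. The vortex action grows as $v^2r_+^2$ for a large BH, so the field switches on at a horizon radius $r_+\sim1/v$. It was noted in [8] that the field stays exponentially small if $gN\ll1$. The case of interest in [9] is $gN\sim1$, for which the calculation of the discharge was left open.

A rough estimate shows what to expect. A string imparts to $\psi$ a phase of only $2\pi/N$. Even an unsuppressed string should therefore make the rates for $\psi$ and $\bar\psi$ differ by just one part in $N$, and shedding $N$ units of charge should take $N^2$ quanta. To turn this into a bound we must control all the $z_k$ at once, including where the instanton expansion fails.

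As in [9,15], we work on a fixed Schwarzschild background, with

$$\beta=4\pi r_+\,,\qquad \mathcal A=4\pi r_+^2=\frac{\beta^2}{4\pi}\,.$$

This requires the entropy $S_{BH}=\mathcal A/4G$ to be large compared to both $1$ and $(gN)^2$. To leading order in $1/S_{BH}$, a correction to $\log Z$ at fixed $\beta$ equals the correction to the entropy at fixed mass. Thus $\Phi(Q)$ is the relative number of states with charge $Q$.

We allow any coupling with $g^2N\lesssim1$, a much wider range than $gN\lesssim1$. Until section 3.4, $\psi$ is the only species with $\mathbb Z_N$ charge.

### 2.2 Convexity of the free energy

Consider the region between the horizon and a spherical wall at $r=r_B$, and fix the electric flux through the wall to be $gQ$. The flux through the horizon is left free, and the horizon degeneracy at fixed area does not depend on it. This is the Hamiltonian counterpart of smoothness of the Euclidean geometry (see e.g. [16]).

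The matter content is arbitrary, provided that the electric field appears in the Hamiltonian at most linearly outside the Maxwell term. We regulate the theory with a stretched horizon and a short-distance cutoff. The bounds depend on the regulator only in that $g$ is the coupling at the cutoff.

In an orthonormal frame, write

$$\mathbf E=\frac{gQ}{4\pi r^2}\,\hat{\mathbf r}+\mathbf E'\,.\tag{2.2}$$

The first term is a c-number with vanishing divergence. The field $\mathbf E'$ therefore has the same commutators and obeys the same Gauss's law for every $Q$, and it has no net flux through the wall. All the flux sectors can then be described on one Hilbert space.

The redshift factor cancels against the proper volume element, so the electric energy is $\frac12\int r^2dr\,d\Omega\,\mathbf E^2$. Inserting Eq.(2.2) gives

$$\beta H(Q)=\beta H(0)+QY+\frac{c}{2}\,g^2Q^2\,,\qquad c=1-\frac{r_+}{r_B}\le1\,,\tag{2.3}$$

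where $Y$ is a Hermitian operator independent of $Q$. Without charged matter $Y=0$, and we recover the Reissner-Nordström free energy in a cavity [15].

Eq.(2.3) defines $Z(Q)=\mathrm{Tr}\,e^{-\beta H(Q)}$ for all real $Q$. By the Gibbs variational principle,

$$\log Z(Q)+\frac c2g^2Q^2=\sup_\rho\Big[-\mathrm{Tr}\,\rho\log\rho-\beta\,\mathrm{Tr}\,\rho H(0)-Q\,\mathrm{Tr}\,\rho Y\Big]\,,\tag{2.4}$$

where $\rho$ runs over density matrices. A supremum of affine functions is convex. Since $c\le1$, it follows that $e^{g^2Q^2/2}Z(Q)$ is log-convex.

Only $Q$ modulo $N$ is physical in the Higgs phase, so

$$\Phi(Q)\propto\sum_{j\in\mathbb Z}Z(Q+jN)\,.\tag{2.5}$$

Poisson resummation of this expression gives Eq.(2.1). Each function $e^{g^2Q^2/2}Z(Q+jN)$ is log-convex, because the shift changes the Gaussian only by the exponential of an affine function. Sums of log-convex functions are log-convex by Hölder's inequality. Writing $\ell\equiv\log\Phi$, we conclude that

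$$-\ell''(Q)\le g^2\,.\tag{2.6}$$

Screening can thus flatten the Coulomb well in charge space, but can never make it narrower.

Eq.(2.6) implies $\ell'(Q+s)\ge\ell'(Q)-g^2s$ and $\ell'(Q-s)\le\ell'(Q)+g^2s$ for $s>0$. Since $\ell$ has period $N$, integrating over $0\le s\le N$ gives

$$|\ell'(Q)|\le\tfrac12g^2N\,.\tag{2.7}$$

The left-hand side is the chemical potential in units of the temperature. For $gN\lesssim1$ it is at most of order $1/N$, as estimated above. Both inequalities are uniform in $r_B$ and $r_+$.

Eq.(2.3) also bounds the individual $z_k$, although we will not need this for Eqs.(1.4) and (1.5). Stahl's theorem [17] implies that, for Hermitian matrices $X$ and $Y$, the function $Q\mapsto\mathrm{Tr}\,e^{X-QY}$ is the two-sided Laplace transform of a positive measure. In any finite-dimensional truncation, $Z(Q)$ is then a positive superposition of Gaussians $e^{-cg^2(Q-y)^2/2}$. Taking the Fourier transform at frequency $2\pi k/N$ gives a bound independent of the truncation,

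$$|z_k|\le\exp\Big(-\frac{2\pi^2k^2}{(gN)^2}\Big)\,.\tag{2.8}$$

The exponent is the classical thick-string action of [10]. Neither loops of matter nor a change in the size of the BH can make a string less suppressed than this.

### 2.3 Strings of arbitrary flux

Eq.(2.6) does not involve $v$, which enters through the additional suppression of strings on a large horizon. Take the potential

$$V=\frac\lambda2X^2\,,\qquad X=|\phi|^2-\frac{v^2}{2}\,,$$

so that $m_h=\sqrt\lambda\,v$ and $m_\gamma=gNv$, and send $r_B\to\infty$. We will bound the action of every configuration of flux $k$, without assuming that it is spherically symmetric or thin.

All terms in the Euclidean matter action are non-negative. We therefore lower it by dropping those with an angular index and replacing the measure factor $r^2$ by $r_+^2$. At each point of the sphere this leaves a two-dimensional Abelian Higgs action on the $r$–$\tau$ plane, with field strength $B$, to which Bogomolny's argument [18] applies.

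Let $s=\min(1,m_h/m_\gamma)$. Up to a total derivative, which vanishes for finite action, and for either choice of sign,

$$|D\phi|^2\ge\pm s\,gNB|\phi|^2\,,\qquad \frac12B^2+\frac\lambda2X^2\ge\sqrt\lambda\,|BX|\ge\mp s\,gNBX\,.\tag{2.9}$$

The sum of the right-hand sides is $\pm s\,gNBv^2/2$, and the total flux is $2\pi k/(gN)$. Hence

$$S_k\ge|k|\,T_s\mathcal A\,,\qquad T_s\equiv\pi v^2\min\Big(1,\frac{m_h}{m_\gamma}\Big)\,.\tag{2.10}$$

Whenever we write $T_s\sim v^2$, we assume that $m_h/m_\gamma$ is not parametrically small.

At leading semiclassical order, Eq.(2.10) gives $|z_k|\le y^{|k|}$ with $y=e^{-T_s\mathcal A}$. This is our third input, and we use it only for $T_s\mathcal A\ge2$. At strong Higgs coupling it should be regarded as an assumption that defines $T_s$. A fluctuation factor $\zeta^{|k|}$ would shift $T_s\mathcal A$ by $\log\zeta$, and would affect only the constant in Eq.(2.13) below.

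With $\theta=2\pi Q/N$, summing the series in Eq.(2.1) gives

$$\Phi\ge\frac{1-3y}{1-y}\,,\qquad|\partial_\theta\Phi|\le\frac{2y}{(1-y)^2}\,,\qquad|\partial_\theta^2\Phi|\le\frac{2y(1+y)}{(1-y)^3}\,.\tag{2.11}$$

For $y\le e^{-2}$ it follows that

$$-\partial^2_\theta\ell\le\frac{|\partial^2_\theta\Phi|}{\Phi}+\Big(\frac{\partial_\theta\Phi}{\Phi}\Big)^2\le(5.2+2.1)\,y<e^2y\,.$$

Define $h(\mathcal A)=\max_Q[-\ell''(Q)]$, which is non-negative by periodicity. We have shown that

$$h\le g^2\quad\text{for all }\mathcal A\,,\qquad h\le\Big(\frac{2\pi}{N}\Big)^2e^{2-T_s\mathcal A}\quad\text{for }T_s\mathcal A\ge2\,.\tag{2.12}$$

Let $L=\max[0,\,2\log(2\pi/gN)]$. Using the first bound for $T_s\mathcal A<2+L$, and the second otherwise, we obtain

$$\int h\,d\mathcal A\le\frac{(3+L)\,g^2}{T_s}\,.\tag{2.13}$$

## 3 A Weak Gravity bound from the loss of discrete hair

We now let the BH evaporate. Section 3.1 bounds the effect of one quantum, and section 3.2 sums over the evaporation. Section 3.3 shows that some hair always remains, and section 3.4 treats other gauge groups.

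### 3.1 Evaporation as a random walk

Each emission of $\psi$ or $\bar\psi$ changes $Q$ by one unit. Following the standard treatment of ordinary charge [19,20], we describe this as a Markov process, with the horizon area decreasing smoothly in the background. We take the rates to be

$$w(Q\to Q')=R\big(\mathcal A,\;\ell(Q')-\ell(Q)\big)\,,\qquad 0\le\partial_x\log R(\mathcal A,x)\le\kappa\,,\tag{3.1}$$

where $Q'=Q\pm1$ and $\kappa$ is of order one. The argument $x$ is the chemical potential in units of the temperature, and charge conjugation makes $R$ the same for particles and antiparticles.

Eq.(3.1) is our second input. For a fermion, Hawking's formula reads

$$R=\int\frac{d\omega}{2\pi}\,\frac{\Gamma(\omega)}{e^{\beta\omega-x}+1}\,,\tag{3.2}$$

which satisfies Eq.(3.1) with $\kappa=1$ if the greybody factor $\Gamma$ is held fixed. We keep $\kappa$ general to allow for bosons and for the dependence of $\Gamma$ on the potential. Pair creation by the electric field is part of the same emission process [19]. By Eq.(2.7), only $|x|\le g^2N/2\lesssim1$ is ever needed.

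A large BH can be prepared with any charge, and a mechanism that discharges each of these states must also discharge their equal mixture. We therefore start from $p(Q)=1/N$, and measure the hair that has been lost by the entropy deficit

$$\mathcal D=\sum_Qp(Q)\log\big[Np(Q)\big]\,.\tag{3.3}$$

Initially $\mathcal D=0$, while complete discharge means $\mathcal D=\log N$. We will ask for much less than that. Take $|Q|\le N/2$. By Pinsker's inequality, lowering the mean of $|Q|$ by $\epsilon N$ requires $\mathcal D\ge8\epsilon^2$. Losing any fixed fraction of the hair thus requires $\mathcal D$ to reach a value independent of $N$.

Let $w_{\rm in}(Q)$ and $w_{\rm out}(Q)$ be the sums of the rates for the steps into and out of $Q$. The master equation, together with $\log u\le u-1$, gives

$$\dot{\mathcal D}=\sum_{Q\to Q'}w(Q\to Q')\,p(Q)\log\frac{p(Q')}{p(Q)}\le\sum_Qp(Q)\big[w_{\rm in}(Q)-w_{\rm out}(Q)\big]\,.\tag{3.4}$$

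Now compare the incoming step $Q\pm1\to Q$ with the outgoing step $Q\to Q\mp1$. The corresponding arguments of $R$ differ by

$$2\ell(Q)-\ell(Q+1)-\ell(Q-1)\le h\,.$$

Eq.(3.1) therefore implies

$$w_{\rm in}(Q)\le e^{\kappa h}\,w_{\rm out}(Q)\,.\tag{3.5}$$

The sum $\sum_Qp\,w_{\rm out}$ is the rate $\dot n$ at which charged quanta are emitted, so $\dot{\mathcal D}\le(e^{\kappa h}-1)\,\dot n$. Using $0\le h\le g^2$, we arrive at

$$\mathcal D\le\bar\kappa\int h\,dn\le\bar\kappa\,g^2\,n\,,\qquad\bar\kappa\equiv\frac{e^{\kappa g^2}-1}{g^2}\,,\tag{3.6}$$

with $\bar\kappa\simeq\kappa$ for $g\ll1$. This is our central inequality. Whatever the size of the BH, one quantum removes at most $\bar\kappa g^2$ from the entropy of its charge.

The need for $N^2$ quanta does not hinge on the form of Eq.(3.1). Suppose only that the rates $w,w'$ for a step and its reverse obey $|\log(w/w')|\le\varepsilon$. If $a,a'$ are the two probability flows, this pair of steps contributes to $\dot{\mathcal D}$ an amount

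$$(a-a')\Big[\log\frac w{w'}-\log\frac a{a'}\Big]\le\varepsilon|a-a'|-\frac{2(a-a')^2}{a+a'}\le\frac{\varepsilon^2}{8}(a+a')\,.\tag{3.7}$$

This estimate is familiar from speed limits for stochastic processes [21]. It gives $\mathcal D\le\varepsilon^2n/8$. Any emission law with an asymmetry $\varepsilon\lesssim1/N$, the size set by Eq.(2.7) for $gN\lesssim1$, therefore needs $n\gtrsim N^2$.

### 3.2 Bounds on the mass and the symmetry breaking scale

It remains to count the quanta. Since $|x|\lesssim1$, the flux of $\psi$ is within an order one factor of its Schwarzschild value, which is $\lesssim r_+^{-1}(1+\beta m)^2e^{-\beta m}$. Graviton emission alone shrinks the horizon at a rate $|\dot{\mathcal A}|\gtrsim G/r_+$ [20]. Dividing the two rates,

$$dn\le C\,M_{Pl}^2\,e^{-\beta m/2}\,|d\mathcal A|\,,\tag{3.8}$$

where $C$ is a number independent of $N$, $m$ and $v$.

We can insert this in Eq.(3.6) in two ways. The first uses $h\le g^2$ and $\int e^{-\beta m/2}d\mathcal A=2/(\pi m^2)$. The second drops the Boltzmann factor and uses Eq.(2.13). Over the entire semiclassical evaporation, we find

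$$\mathcal D\le\bar\kappa\,C\,g^2M_{Pl}^2\,\min\Big(\frac{2}{\pi m^2}\,,\;\frac{3+L}{T_s}\Big)\,.\tag{3.9}$$

A finite fraction of the hair can therefore be lost only if

$$m\lesssim gM_{Pl}\,,\qquad\text{and}\qquad T_s\lesssim(3+L)\,g^2M_{Pl}^2\,.\tag{3.10}$$

The first condition is Eq.(1.1), although we have invoked neither a massless photon nor an extremal BH. In the second, $(3+L)(gN)^2$ is an increasing function of $gN$, and so is bounded by a constant in the perturbative range. For $gN\lesssim1$ we thus obtain

$$m,\;v\lesssim\frac{M_{Pl}}N\,,\qquad m\cdot v\lesssim\frac{M_{Pl}^2}{N^2}\,,$$

which is Eq.(1.4).

Theories that saturate Eq.(1.3) miss this condition by a wide margin. For $gN\sim1$ and $m\sim v\sim M_{Pl}/\sqrt N$, Eq.(3.9) gives $\mathcal D\lesssim1/N$. For $m\sim M_{Pl}/N$ and $v\sim M_{Pl}$, it gives $\mathcal D\lesssim1/N^2$. The kinematic count of $N$ quanta becomes adequate only at $g^2N\sim1$, far outside the perturbative range.

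The power of $N$ cannot be raised further. Take $N\to\infty$ at fixed $gN$, and let $\kappa_0>0$ be the slope of $\log R$ at $x=0$. A step in $Q$ has mean $\kappa_0\ell'$ and unit variance, so the master equation becomes

$$\frac{\partial p}{\partial n}=\frac{2\pi^2}{N^2}\,\partial_\theta\big(\partial_\theta p-2\kappa_0\,p\,\partial_\theta\ell\big)\,.\tag{3.11}$$

If $m,v\ll M_{Pl}/N$, the BH emits $n\gg N^2$ quanta in the thick-string regime. There, the classical weights saturate Eq.(2.8) and $\Phi$ is a periodic Gaussian in $\theta$. The distribution relaxes to $p\propto\Phi^{2\kappa_0}$, whose deficit is non-zero and independent of $N$.

The coefficient in Eq.(3.6) is also optimal, given our inputs. For the same periodic Gaussian with $1\ll gN\ll\sqrt N$, and $R\propto e^{\kappa x}$, the mean step is $-\kappa g^2Q$ away from $|Q|=N/2$. The distribution contracts by a factor $e^{-\kappa g^2n}$, so $\mathcal D\simeq\kappa g^2n$ until its width reaches $\sim1/g$.

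There is a simple check of Eq.(1.4). The magnetic WGC places a cutoff at $gM_{Pl}$ [1], and requiring $m_\gamma=gNv$ to lie below it gives $v\lesssim M_{Pl}/N$. The electric WGC for strings, used in [9], gives only $v\lesssim M_{Pl}$. The scale selected by hair loss thus agrees with the magnetic form of the conjecture.

### 3.3 Hair that is never lost

Eq.(3.6) limits how fast the charge distribution can narrow. We now limit how narrow it can become, however many quanta are emitted. The argument is an elementary Nash-type inequality (cf. [22]). Define

$$P=\sum_Qp(Q)^2\,,\qquad\mathcal E=\sum_Q\big[p(Q+1)-p(Q)\big]^2\,,$$

so that $1/P$ is the effective number of occupied charges. The master equation gives

$$\dot P=\sum_Qp(Q)^2\big[w_{\rm in}(Q)-w_{\rm out}(Q)\big]-\sum_{Q\to Q'}w(Q\to Q')\big[p(Q')-p(Q)\big]^2\,.\tag{3.12}$$

By Eqs.(2.7) and (3.1), every rate lies between $R_-\equiv R(\mathcal A,-g^2N/2)$ and $e^{\kappa g^2N}R_-$. Together with Eq.(3.5), this implies

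$$\dot P\le2R_-\big(\gamma^2P-\mathcal E\big)\,,\qquad\gamma^2\equiv e^{\kappa g^2N}\big(e^{\kappa g^2}-1\big)\,.\tag{3.13}$$

Notice that $\gamma\sim g$ throughout the range $g^2N\lesssim1$.

In going once around $\mathbb Z_N$, the function $p^2$ must rise from its minimum to its maximum and fall back. Using the Cauchy-Schwarz inequality,

$$2\big(\max p^2-\min p^2\big)\le\sum_Q\big|p(Q+1)^2-p(Q)^2\big|\le2\sqrt{\mathcal EP}\,.\tag{3.14}$$

Since $\max p\ge P$ and $\min p\le1/N$, we have $P^2-N^{-2}\le\sqrt{\mathcal EP}$.

Suppose now that $P\ge1/N+\gamma$. Then $P^2-N^{-2}>\gamma P$, so $\mathcal E>\gamma^2P$, and Eq.(3.13) gives $\dot P<0$. As $P$ starts at $1/N$, it obeys at all times

$$P\le\frac1N+\gamma\,.\tag{3.15}$$

It follows from Jensen's inequality that $\mathcal D\le\log(NP)\le\log(1+\gamma N)$. In a perturbative model this is at most of order one, compared with the $\log N$ needed for complete discharge. Eq.(1.4) is thus necessary for even a partial loss of hair, and a complete loss does not occur at large $N$.

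The remaining charge must be released after the semiclassical description fails, at a radius $1/\Lambda_G$ and a mass $M_*=M_{Pl}^2/(2\Lambda_G)$. Energy conservation allows a complete decay only if $|Q|\le M_*/m$, which singles out at most $2M_*/m+1$ values of the charge. A distribution supported on that many values has $P\ge(2M_*/m+1)^{-1}$. If there are to be no remnants, Eq.(3.15) then requires

$$\frac{2M_*}{m}+1\ge\frac{1}{1/N+\gamma}\,,\tag{3.16}$$

which at large $N$ is Eq.(1.5).

For $gN\lesssim1$, the scale in Eq.(1.2) is therefore the gravitational cutoff, as argued in [8] for $gN\ll1$. The absence of an exponential suppression at $gN\sim1$ does not change this, and lowering $v$ does not relax the bound.

### 3.4 Other gauge groups

Let $U(1)^r$ be Higgsed to any finite Abelian group $\mathcal G$, with arbitrary kinetic mixing. Eq.(2.3) holds with $g^2Q^2$ replaced by the squared length of the canonically normalized charge vector, and with one operator $Y$ for each factor. The right-hand side of Eq.(2.4) is convex in all the components together. The sum in Eq.(2.5), now over the lattice of condensate charges, again preserves log-convexity.

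Consider a species $i$ with charge vector $q_i$, of canonical length $g_i$. Convexity gives

$$2\ell(Q)-\ell(Q+q_i)-\ell(Q-q_i)\le g_i^2\,.$$

Eqs.(3.4) and (3.5) apply to each species separately. With $N$ replaced by $|\mathcal G|$ in Eq.(3.3), we find

$$\mathcal D\le\sum_i\big(e^{\kappa g_i^2}-1\big)\,n_i\,.\tag{3.17}$$

If $g_i\lesssim1$ and the chemical potentials do not exceed the temperature, Eq.(3.8) holds for each species. Removing an entropy $\mathcal D$ then requires

$$\sum_i\frac{g_i^2M_{Pl}^2}{m_i^2}\gtrsim\mathcal D\,.\tag{3.18}$$

With a few species, one of them must satisfy Eq.(1.1) up to a numerical factor, whatever the group. The order of the group enters only through the smallness of the $g_i$. This is why the $\mathbb Z_{3^n}$ construction of [6,8], which contains particles with large discrete charges, need not obey Eq.(1.4).

Finally, take $K$ decoupled copies of the model in section 2, so that $\mathcal G=\mathbb Z_N^K$. Losing a finite fraction of each charge requires $\mathcal D\gtrsim K$. All the species draw on the same energy, and a quantum costs on average $\gtrsim1/\beta$. Their total number therefore obeys

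$$dn\lesssim M_{Pl}^2\,\min\big(1,Ke^{-\beta m/2}\big)\,|d\mathcal A|\,.$$

Repeating the two integrals that led to Eq.(3.9), we obtain for $gN\lesssim1$

$$m\lesssim\frac{(1+\log K)\,M_{Pl}}{N\sqrt K}\,,\qquad v\lesssim\frac{M_{Pl}}{N\sqrt K}\,.\tag{3.19}$$

For $N=2$ these are, up to the logarithm, the known bounds of [6,7,9]. Here they follow without assuming a lowered gravitational cutoff or the multi-field WGC [23].

## 4 Naturalness revisited

It was suggested in [9], building on [8,23], that a $\mathbb Z_N$ subgroup of $U(1)_{B-L}$ with $N\sim10^{28}$ could account for the smallness of the weak scale. If the symmetry is broken at $v\sim M_{Pl}$, Eq.(1.3) gives $m_\nu\lesssim M_{Pl}/N$. For a Dirac neutrino with a fixed Yukawa coupling, this bounds the electroweak vacuum expectation value. Identifying $\psi$ with the lightest neutrino, our results affect the proposal in two ways.

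First, the breaking scale need not be Planckian. If $gN\lesssim1$ and $\Lambda_G\sim M_{Pl}$, Eq.(1.5) gives $m_\nu\lesssim M_{Pl}/N$ for every $v$, using only the absence of remnants.

Second, virtual strings play no part in the discharge unless $v$ is itself at or below the neutrino scale. At $v\sim M_{Pl}$, Eq.(3.9) gives $\mathcal D\lesssim10^{-56}$. A typical BH then reaches the Planck mass carrying $\sim10^{28}$ units of charge, and must decay into a comparable number of very soft neutrinos.

Such a decay is allowed by energy conservation, but it is the behaviour that was judged implausible in [8]. If it is excluded, the argument of [8] gives $\Lambda_G\lesssim M_{Pl}/\sqrt N\sim10^5$ GeV, and Eq.(1.5) no longer constrains the neutrino mass usefully. The proposal therefore depends on how Planckian BHs decay, and the Higgs sector cannot remove that dependence.

## 5 Conclusions

Earlier BH bounds on discrete gauge symmetries ask whether a BH can afford to emit $N$ charged particles. We have asked how many it must emit before its charge is appreciably reduced. In a Higgsed gauge theory the answer is at least $\sim1/g^2$, because Gauss's law limits the curvature of the free energy as a function of charge.

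For perturbative models, the condition for semiclassical hair loss is accordingly strengthened from $m\cdot v\lesssim M_{Pl}^2/N$ to the separate bounds $m,v\lesssim M_{Pl}/N$. The product bound of [9] is not the limiting condition, and the one that replaces it has the same form as the ordinary WGC.

Eq.(1.4) is not a condition that every vacuum of quantum gravity must satisfy. A theory that violates it carries its discrete charge down to the gravitational cutoff, where Eq.(1.5) applies if remnants are absent. Our arguments also use the underlying $U(1)$, and do not cover discrete symmetries with a different origin. It would be interesting to know whether an analogue of Eq.(2.6) holds in those theories too, with the Aharonov-Bohm phase $2\pi/N$ in place of the gauge coupling.
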